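\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\udim}{\operatorname{\underline{dim}}}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
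\numberwithin{equation}{subsection}

\begin{document}

\title{Best integral approximation and rounding in Horn's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every tuple of real spectra has a best approximation by the highest weights of a nonzero tensor invariant of $\GL_n$, and that one approximation is best for all symmetric norms at once. If the spectra belong to Hermitian matrices with sum zero, we show that they are an average of integer roundings, each of which carries an invariant after reordering. This strengthens the saturation theorem of Knutson and Tao. The results hold for all acyclic quivers, and come from identifying the largest violation of Horn's inequalities with the nullity function of a matroid.
\end{abstract}

\maketitle

\section{Introduction}

Horn's problem asks for the possible spectra of Hermitian matrices with sum zero. These spectra form a convex cone, spanned by the highest weights of tensor invariants of $\GL_n$ (see \cite{Kly}, \cite{Ful}). The saturation theorem of Knutson and Tao \cite{KT} says that every lattice point of the cone carries an invariant. It now has several proofs (\cite{DW}, \cite{Bel}, \cite{MPW}), and it extends to the moment cones of acyclic quivers (\cite{DW}, \cite{BVW}). Saturation does not say how well the other points of the cone can be approximated by the weights of invariants. The closest result that we know is due to Karzanov \cite{Kar}. It implies that a real solution for three matrices can be replaced by an integral one without changing the eigenvalues that are already integers, but its statement gives no bound on the change in the others. In this paper we solve the approximation problem, for points inside and outside the cone.

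To state the results, fix $n\ge1$ and $s\ge2$. For $y=(y^1,\dots,y^s)\in(\R^n)^s$, let $y\dn$ be obtained by putting each $y^i$ in non-increasing order, and call $y$ \emph{dominant} if $y=y\dn$. Write $L(\mu)$ for the irreducible representation of $\GL_n(\C)$ of highest weight $\mu$. Let $\Gamma$ be the set of dominant $\lambda\in(\Z^n)^s$ such that
\[
\bigl(L(\lambda^1)\otimes\dots\otimes L(\lambda^s)\bigr)^{\GL_n}\neq0 .
\]
For $s=3$ this is the nonvanishing of a Littlewood--Richardson coefficient. We write $\prec$ for majorisation of vectors in $\R^{ns}$.

\begin{ithm}\label{thm:A}
For every dominant $x\in(\R^n)^s$ there is $\lambda\in\Gamma$ such that $x-\lambda\prec x-\mu$ for all $\mu\in\Gamma$. In particular, $\lambda$ is a point of $\Gamma$ nearest to $x$ for every norm on $\R^{ns}$ that is invariant under permutations of the coordinates.
\end{ithm}

The proof constructs $\lambda$ explicitly from Horn's inequalities. For solutions of Horn's problem there is more to say. Call an integer vector $\kappa$ a \emph{rounding} of $x$ if every entry of $\kappa-x$ has absolute value less than~$1$. A rounding leaves the integer entries of $x$ unchanged.

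\begin{ithm}\label{thm:B}
Suppose that $x^1,\dots,x^s$ are the spectra of Hermitian matrices with sum zero. Then $x$ is a convex combination of roundings $\kappa$ of $x$ with $\kappa\dn\in\Gamma$.
\end{ithm}

\begin{ithm}\label{thm:C}
Let $\lambda\in\Gamma$ and let $m$ be a positive integer. Then $\lambda=\kappa_1+\dots+\kappa_m$, where each $\kappa_j$ is a rounding of $\lambda/m$ and $\kappa_j\dn\in\Gamma$.
\end{ithm}

Saturation is the case of Theorem~\ref{thm:B} in which $x$ is integral, and also the case of Theorem~\ref{thm:C} in which $m$ divides $\lambda$. Thus Theorem~\ref{thm:C} removes the divisibility hypothesis from saturation.

The proofs have two steps. For an integer vector $\kappa$, let $h(\kappa)$ be the largest amount by which $\kappa\dn$ violates one of Horn's inequalities. In the first step we construct a single family of vectors, and attach to each $\kappa$ a subfamily with exactly $h(\kappa)$ independent linear relations. For one dominant $\kappa$ this is a reformulation of Schofield's formula for the generic dimension of a space of homomorphisms \cite{Sch}. The use of that formula in Horn's problem is due to Derksen and Weyman \cite{DW} and to Crawley-Boevey and Geiss \cite{CBG}. What we add is that, once bases are chosen in place of flags and $\kappa$ is allowed to be unordered, all these subfamilies belong to the same matroid. It follows that in any unit cube of the lattice the vectors $\kappa$ with $\kappa\dn\in\Gamma$, if there are any, are the bases of a matroid (Proposition~\ref{prop:cube}).

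In the second step we apply matroid theory. Theorems~\ref{thm:B} and~\ref{thm:C} follow from two theorems of Edmonds. For Theorem~\ref{thm:A} we run the greedy algorithm, whose simultaneous optimality goes back to Gale \cite{Gal}. Not every basis of our matroid comes from a weight, so we have to prove that the greedy basis does. This uses the lattice of subrepresentations, as in the construction of Harder--Narasimhan filtrations.

Least majorised points are familiar in the theory of polymatroids (see \cite{Fuj}, \cite{FM}). However, the set of $\kappa$ with $\kappa\dn\in\Gamma$ is not the set of integer bases of a polymatroid, nor even the set of lattice points of a convex set. For $n=s=2$ it contains $((1,-1),(1,-1))$ and $((1,-1),(-1,1))$, but not their midpoint. Discrete convexity has entered Horn's problem in other ways, through hives in \cite{DK} and through Schur positivity for rounded averages in \cite{LPP}.

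We have not found the questions answered here stated as conjectures in the literature. Our method is confined to general linear groups, and makes no progress on the saturation conjecture of Kapovich and Millson \cite{KM} for the exceptional simply laced groups. Since that conjecture has recently been proved in type $D$ \cite{OAI}, it is natural to ask what form our theorems should take for even spin groups.

\subsection{The organisation of the paper}
We work throughout with an arbitrary acyclic quiver, which costs nothing extra. In Section~\ref{sec:quivers} we recall Schofield's formula and study the function $h$. In Section~\ref{sec:matroid} we construct the matroid. Section~\ref{sec:main} contains the main theorems for quivers, and in Section~\ref{sec:horn} we deduce Theorems~\ref{thm:A}--\ref{thm:C}.

\subsection{Notation and terminology}
All vector spaces and varieties are over $\C$. We fix a finite quiver $Q$ without oriented cycles, with vertex set $Q_0$, and an integer $n_v\ge1$ for each $v\in Q_0$. Put $V_v=\C^{n_v}$ and $G=\prod_v\GL(V_v)$, and let
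\[
X=\bigoplus_{v\to w}\Hom(V_v,V_w)
\]
be the space of representations of $Q$ on the $V_v$. If $V\in X$ and $p$ is a path from $v$ to $w$, possibly of length zero, then $V_p:V_v\to V_w$ is the corresponding composite.

Let $E=\{(v,i):v\in Q_0,\ 1\le i\le n_v\}$. For $y\in\R^E$, the vector $y\dn$ is obtained by sorting the entries at each vertex into non-increasing order, and $y$ is \emph{dominant} if $y=y\dn$. We call $\kappa\in\Z^E$ \emph{admissible} if the irreducible representation of $G$ of highest weight $\kappa\dn$ occurs in $\C[X]$.

For $J\subset E$ we write $\one_J$ for its indicator vector, and put $y(J)=\sum_{e\in J}y_e$ and $|y|=y(E)$. Inequalities between vectors, the integer part $\lfloor y\rfloor$ and the positive part $y_+=\max(y,0)$ are taken entry by entry, and $y+t$ means that the real number $t$ is added to every entry. We write $y\prec z$ if $|y|=|z|$ and $|(y+t)_+|\le|(z+t)_+|$ for all $t\in\R$. Equivalently, $y$ lies in the convex hull of the permutations of $z$.

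\section{Quiver representations}\label{sec:quivers}

In Subsection~\ref{subsec:general} we recall what we need about general representations. In Subsection~\ref{subsec:h} we define $h$ and prove two properties of it.

\subsection{General representations}\label{subsec:general}
Consider any finite acyclic quiver. The Euler form on dimension vectors is characterised by
\[
\ang{\udim M,\udim M'}=\dim\Hom(M,M')-\dim\Ext^1(M,M').
\]
Let $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ be the smallest dimensions of these two spaces as $M$ and $M'$ run over the representations of dimension vectors $\alpha$ and $\beta$. They are attained on a dense open set of pairs. Write $\gamma\hookrightarrow\beta$ if every representation of dimension vector $\beta$ has a subrepresentation of dimension vector $\gamma$. Having such a subrepresentation is a closed condition, so these $\gamma$ are exactly the dimension vectors of the subrepresentations of a general representation.

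\begin{thm}[Schofield]\label{thm:schofield}
We have $\hom(\alpha,\beta)=\max_{\gamma\hookrightarrow\beta}\ang{\alpha,\gamma}$.
\end{thm}

\begin{proof}
Theorem~5.4 of \cite{Sch} gives $\ext(\alpha,\beta)=\max_{\gamma\hookrightarrow\beta}\bigl(-\ang{\alpha,\beta-\gamma}\bigr)$. Add $\ang{\alpha,\beta}$ to both sides.
\end{proof}

For a vertex $y$, let $P(y)$ be the indecomposable projective representation with $\Hom(P(y),M)=M_y$. Then $\Hom(P(z),P(y))$ has a basis indexed by the paths from $y$ to $z$, and each of these basis maps is injective. Subrepresentations of projectives are projective, and a projective is determined up to isomorphism by its dimension vector.

\subsection{The Horn function}\label{subsec:h}
Let $\wh Q$ be the quiver obtained from $Q$ by attaching an arm
\[
v[0]\to v[1]\to\dots\to v[n_v]=v
\]
to each vertex $v$, and let $\beta$ be the dimension vector with $\beta(v[i])=i$. A point $V\in X$, together with a complete flag $F_{v,\bullet}$ in each $V_v$, defines a representation $\wh V$ of $\wh Q$ with $\wh V_{v[i]}=F_{v,i}$. Up to isomorphism, these are the representations of dimension vector $\beta$ whose maps along the arms are injective.

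The \emph{position} of a subrepresentation $U\subset V$ is the set
\[
J(U)=\{(v,i)\in E: U_v\text{ contains a vector of }F_{v,i}\smallsetminus F_{v,i-1}\}.
\]
The existence of a subrepresentation in a given position is a constructible condition on $(V,F)$. There is therefore a $G$-stable dense open set of pairs $(V,F)$ on which the set of positions is constant, and on which the dimension vectors of the subrepresentations of $\wh V$ are the $\gamma\hookrightarrow\beta$. We call these pairs \emph{general}, and write $\cH$ for their set of positions.

\begin{df}
The \emph{Horn function} $h:\R^E\to\R$ is given by
\[
h(y)=\max_{J\in\cH}\,y\dn(J).
\]
The \emph{Horn cone} $C$ is the set of dominant $x\in\R^E$ with $|x|=h(x)=0$.
\end{df}

Since $\varnothing$ and $E$ lie in $\cH$, we have $h(y)\ge\max(0,|y|)$. So $C$ is the closed convex cone of dominant vectors with $|x|=0$ and $x(J)\le0$ for all $J\in\cH$.

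\begin{lem}\label{lem:lipschitz}
For $y,z\in\R^E$ we have
\[
h(y)-h(z)\le|(y\dn-z\dn)_+|\le|(y-z)_+|.
\]
\end{lem}

\begin{proof}
The first inequality is clear from the definition. For the second we work at one vertex, where
\[
\sum_i(y_i-z_i)_+=\int_\R\#\{i:z_i\le t<y_i\}\,dt
\ge\int_\R\bigl(\#\{i:y_i>t\}-\#\{i:z_i>t\}\bigr)_+\,dt .
\]
The right-hand side is unchanged by sorting, and equality holds when both $y$ and $z$ are sorted.
\end{proof}

Thus lowering one entry of an integer vector by $1$ lowers $h$ by $0$ or $1$. The next lemma compares these drops at two different vectors.

\begin{lem}\label{lem:shift}
Let $Q'\subset Q_0$, let $E'=\{(v,i)\in E:v\in Q'\}$, and let $e\in E'$ and $\kappa\in\Z^E$. Put $\kappa'=\kappa+\one_{E'}$. If $h(\kappa)>h(\kappa-\one_e)$, then $h(\kappa')>h(\kappa'-\one_e)$.
\end{lem}

\begin{proof}
After permuting the entries at each vertex, we may assume that $\kappa$ is dominant and that $e$ is the last index at its vertex where the value $\kappa_e$ occurs. Then all four vectors in the statement are dominant. As they are integral, the hypothesis says that every $J\in\cH$ maximising $\kappa(J)$ contains $e$, and we must prove the same for $\kappa'$.

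Fix a general pair $(V,F)$. For a subrepresentation $U\subset V$ put $d(U)=\kappa(J(U))$ and $\ell(U)=\sum_{v\in Q'}\dim U_v$, so that $\kappa'(J(U))=d(U)+\ell(U)$. Summation by parts gives
\[
d(U)=\sum_v\Bigl(\kappa_{v,n_v}\dim U_v+\sum_{i<n_v}(\kappa_{v,i}-\kappa_{v,i+1})\dim(U_v\cap F_{v,i})\Bigr).
\]
Since $\kappa$ is dominant, it follows that
\[
d(U+U')+d(U\cap U')\ge d(U)+d(U')
\]
for any two subrepresentations.

Let $U$ maximise $d$, and let $U'$ be any subrepresentation maximising $d+\ell$. Then $d(U\cap U')\le d(U)$, so $d(U+U')\ge d(U')$. The choice of $U'$ now forces $\ell(U+U')\le\ell(U')$. Hence $U_v\subset U'_v$ for all $v\in Q'$. As $e\in J(U)\cap E'$, we conclude that $e\in J(U')$.
\end{proof}

\section{A matroid}\label{sec:matroid}

In Subsection~\ref{subsec:vectors} we realise $h$ as a nullity function. In Subsection~\ref{subsec:weights} we identify the admissible vectors with certain bases, and in Subsection~\ref{subsec:cubes} we restrict to a unit cube.

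\subsection{A family of vectors}\label{subsec:vectors}
Fix an integer $N\ge1$ and put
\[
T=\bigoplus_{w\in Q_0}V_w\otimes\C^N,
\]
a space of dimension $N\cdot\#E$. Consider the irreducible variety of triples $(V,b,\varphi)$, where
\begin{itemize}
\item $V$ is a point of $X$,
\item $(b_{v,i})_{1\le i\le n_v}$ is a basis of $V_v$ for each $v$, and
\item $\varphi_{j,p}\in\C^N$ for each integer $j$ with $-N<j\le2N$ and each path $p$ in $Q$.
\end{itemize}
For $e=(v,i)\in E$ and $-N<j\le N$ define
\[
t_{e,j}=\sum_pV_p(b_{v,i})\otimes\varphi_{j,p}\in T,
\]
where $p$ runs over the paths starting at $v$. To $\kappa\in\Z^E$ with $-N\le\kappa\le N$ we attach the indexed family
\[
D(\kappa)=\bigl(t_{e,j}:e\in E,\ -N<j\le\kappa_e\bigr).
\]
It has $|\kappa|+\dim T$ members. The \emph{nullity} of a family is the number of its members minus the dimension of their span.

\begin{prop}\label{prop:nullity}
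For general $(V,b,\varphi)$, the nullity of $D(\kappa)$ equals $h(\kappa)$ for all $\kappa\in\Z^E$ with $-N\le\kappa\le N$.
\end{prop}

\begin{proof}
There are finitely many such $\kappa$, so we may treat them one at a time. Permuting the basis vectors at a vertex is an automorphism of the variety of triples. We may therefore assume that $\kappa$ is dominant.

Let $F_{v,i}$ be the span of $b_{v,1},\dots,b_{v,i}$, and put $c(v,j)=\#\{i:\kappa_{v,i}\ge j\}$. Consider the projective representations
\[
P_0=\bigoplus_{v\in Q_0}\ \bigoplus_{-N<j\le2N}P\bigl(v[c(v,j)]\bigr),
\qquad
P_1=\bigoplus_{w\in Q_0}P(w)^{\oplus N}
\]
of $\wh Q$. The paths in $\wh Q$ from $v[c]$ to $w\in Q_0$ correspond to the paths in $Q$ from $v$ to $w$. A choice of $\varphi$ is thus the same as a homomorphism $\varphi:P_1\to P_0$. Applying $\Hom(-,\wh V)$ to it gives a linear map
\[
\bigoplus_{v,j}F_{v,c(v,j)}\longrightarrow T,
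\]
which sends the vector $b_{v,i}$ in the summand $(v,j)$ to $t_{(v,i),j}$. Since $i\le c(v,j)$ if and only if $j\le\kappa_{v,i}$, the nullity of $D(\kappa)$ is $\dim\Hom(\coker\varphi,\wh V)$.

We have $c(w,j)=0$ for $N<j\le2N$, so $P_0$ contains $\bigoplus_wP(w[0])^{\oplus N}$, into which $P_1$ embeds. A general $\varphi$ is therefore injective, and its cokernel has dimension vector $\alpha=\udim P_0-\udim P_1$. So the general nullity is at least $\hom(\alpha,\beta)$.

Conversely, the representations $M$ of dimension vector $\alpha$ that are quotients of $P_0$ form a nonempty open set. The kernel of a surjection $P_0\to M$ is projective with the same dimension vector as $P_1$, so $M\cong\coker\varphi$ for some $\varphi$. We can choose such an $M$, and a pair $(V,b)$, with $\dim\Hom(M,\wh V)=\hom(\alpha,\beta)$. By semicontinuity the general nullity is exactly $\hom(\alpha,\beta)$.

By Theorem~\ref{thm:schofield} this is the largest value of
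\[
\ang{\alpha,\gamma}=\sum_{v,j}\gamma\bigl(v[c(v,j)]\bigr)-N\sum_{w\in Q_0}\gamma(w)
\]
on the dimension vectors of the subrepresentations of $\wh V$, for a general pair $(V,F)$. Among the subrepresentations with a given restriction $U$ to $Q$, the largest value is taken by the one with $U_v\cap F_{v,i}$ at $v[i]$. That value is
\[
\sum_{e\in J(U)}(\kappa_e+N)-N\cdot\#J(U)=\kappa(J(U)).
\]
Maximising over $U$ gives $h(\kappa)$.
\end{proof}

From now on, whenever we use the families $D(\kappa)$, we take $N$ large enough for the finitely many $\kappa$ involved, and a triple for which Proposition~\ref{prop:nullity} holds.

\subsection{Highest weights}\label{subsec:weights}
The equivalence of the first two conditions below is the known solution of Horn's problem for quivers (\cite{DW}, \cite{CBG}, \cite{BVW}). We include the short proof in order to fix conventions.

\begin{prop}\label{prop:admissible}
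For $\kappa\in\Z^E$ the following are equivalent.
\begin{enumerate}
\item $\kappa$ is admissible.
\item $|\kappa|=h(\kappa)=0$.
\item $D(\kappa)$ is a basis of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (2) and (3) are equivalent by Proposition~\ref{prop:nullity}. To compare them with (1) we may assume that $\kappa$ is dominant. Let $B\subset G$ be the subgroup of upper triangular matrices, and view $\kappa$ as a character of $B$.

Suppose that (3) holds. Fix $\varphi$, and let $\delta(V,b)$ be the determinant of $D(\kappa)$ in a fixed basis of $T$, where $b$ is regarded as an element of $G$. For $g\in G$ and $u\in B$ we have
\[
\delta(gV,gb)=\prod_w\det(g_w)^N\,\delta(V,b),\qquad
\delta(V,bu)=\kappa(u)\prod_w\det(u_w)^N\,\delta(V,b).
\]
The polynomial $f(V)=\delta(V,1)$ is therefore nonzero and satisfies $f(u^{-1}V)=\kappa(u)f(V)$. It is a highest weight vector of weight $\kappa$ in $\C[X]$.

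Conversely, let $f$ be such a highest weight vector. Scalars act trivially on $X$, so $|\kappa|=0$. Choose $V$ with $f(V)\ne0$ such that $V$ and the standard flags form a general pair. Let $J\in\cH$, and let $U\subset V$ have position $J$. After moving $V$ by a unipotent element of $B$, we may assume that $U$ is spanned by the standard basis vectors indexed by $J$. Let $\sigma(t)\in G$ multiply these vectors by $t$ and fix the others. Since $U$ is a subrepresentation, $\sigma(t)V$ has a limit as $t\to0$. But $f(\sigma(t)V)=t^{-\kappa(J)}f(V)$, so $\kappa(J)\le0$. Hence $h(\kappa)=0$.
\end{proof}

\subsection{Unit cubes}\label{subsec:cubes}

\begin{prop}\label{prop:cube}
Let $a\in\Z^E$ satisfy $h(a)=0$. Then
\[
r(S)=\#S-h(a+\one_S)\qquad(S\subset E)
\]
is the rank function of a matroid on $E$, which is representable over $\C$ and has rank at most $-|a|$. The vector $a+\one_S$ is admissible if and only if $S$ is independent and $\#S=-|a|$.
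\end{prop}

\begin{proof}
The family $D(a)$ is linearly independent, so the quotient of $T$ by its span has dimension $-|a|$. Attach to $e\in E$ the image of $t_{e,a_e+1}$ in this quotient. By Proposition~\ref{prop:nullity}, the images of the elements of $S$ span a space of dimension $r(S)$. The last assertion follows from Proposition~\ref{prop:admissible}.
\end{proof}

If the cube $a+\{0,1\}^E$ contains an admissible vector, then $h(a)=0$ by Lemma~\ref{lem:lipschitz}. The admissible vectors in the cube then correspond exactly to the bases of this matroid.

\section{Approximation and rounding}\label{sec:main}

We prove the quiver version of Theorem~\ref{thm:A} in Subsection~\ref{subsec:best}, and those of Theorems~\ref{thm:B} and~\ref{thm:C} in Subsection~\ref{subsec:rounding}. Subsection~\ref{subsec:consequences} records two consequences.

\subsection{Best approximation}\label{subsec:best}
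We allow the weights at some of the vertices to be prescribed. Let $Q'\subset Q_0$ be nonempty, and define $E'$ as in Lemma~\ref{lem:shift}. Fix a dominant integer vector $\nu$ on $E\smallsetminus E'$, and let $\cA$ be the set of $\kappa\in\Z^{E'}$ such that $(\kappa,\nu)$ is admissible. If $Q'=Q_0$ then $0\in\cA$.

\begin{thm}\label{thm:best}
Suppose that $\cA$ is nonempty, and let $x\in\R^{E'}$. Then there is $\lambda\in\cA$ such that $x-\lambda\prec x-\kappa$ for all $\kappa\in\cA$. If $x$ is dominant, then $\lambda$ may be taken to be dominant.
\end{thm}

\begin{proof}
For $y\in\Z^{E'}$ we abbreviate $h(y,\nu)$ and $D(y,\nu)$ to $h(y)$ and $D(y)$.

\emph{Step 1: construction of $\lambda$.} Order the pairs $(e,j)\in E'\times\Z$ by the value of $j-x_e$, breaking ties by a fixed order on $E'$. For a pair $c=(e,j)$ define $y^c\in\Z^{E'}$ by
\[
y^c_f=\max\{k:(f,k)\le c\}.
\]
Then $y^c_e=j$, and $y^c-\one_e$ is the vector attached to the predecessor of $c$. Call $c$ \emph{redundant} if $h(y^c)>h(y^c-\one_e)$. The order is invariant under $j\mapsto j+1$, so $y^{(e,j+1)}=y^{(e,j)}+\one_{E'}$. By Lemma~\ref{lem:shift}, if $(e,j)$ is redundant then so is $(e,j+1)$.

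Take any $\kappa\in\cA$. By Lemma~\ref{lem:lipschitz} and the bound $h(y)\ge\max(0,|y|+|\nu|)$, we have
\begin{equation}\label{eq:ends}
h(y)=0\ \text{ if }y\le\kappa,\qquad h(y)=|y|+|\nu|\ \text{ if }y\ge\kappa .
\end{equation}
So $(e,j)$ is redundant for $j\gg0$, and is not redundant for $j\ll0$. There is therefore a unique $\lambda\in\Z^{E'}$ such that $(e,j)$ is redundant exactly when $j>\lambda_e$.

\emph{Step 2: $\lambda$ lies in $\cA$.} Choose pairs $c_0<c_1$ such that both $\lambda$ and $\kappa$ lie between $y^{c_0}$ and $y^{c_1}$. By \eqref{eq:ends} and Proposition~\ref{prop:nullity}, the family $D(y^{c_0})$ is linearly independent and the family $D(y^{c_1})$ spans $T$. Pass from the first to the second by adding the vectors $t_c$, for $c_0<c\le c_1$, in increasing order. By Proposition~\ref{prop:nullity} again, $t_c$ lies in the span of the earlier vectors exactly when $c$ is redundant. Hence, for $c_0\le c\le c_1$, the family $D(\min(\lambda,y^c))$ is a basis of the span of $D(y^c)$.

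Taking $c=c_1$ shows that $D(\lambda)$ is a basis of $T$, so $\lambda\in\cA$. Counting the members of $D(y^c)$ that are not in $D(\lambda)$ gives
\begin{equation}\label{eq:exact}
h(y^c)=|(y^c-\lambda)_+| .
\end{equation}
This holds for every $c$, because $c_0$ may be taken arbitrarily small and $c_1$ arbitrarily large.

\emph{Step 3: optimality.} For each real $t$, the vector $\lfloor x+t\rfloor$ is one of the $y^c$. If $\kappa\in\cA$, then \eqref{eq:exact} and Lemma~\ref{lem:lipschitz} give
\[
\bigl|(\lfloor x+t\rfloor-\lambda)_+\bigr|=h(\lfloor x+t\rfloor)\le\bigl|(\lfloor x+t\rfloor-\kappa)_+\bigr| .
\]
For an integer $k$, the function $z\mapsto(z-k)_+$ is affine between consecutive integers, so $\int_0^1(\lfloor z+u\rfloor-k)_+\,du=(z-k)_+$ for all real $z$. Integrating the preceding inequality over $[t,t+1]$ therefore yields
\[
|(x-\lambda+t)_+|\le|(x-\kappa+t)_+|\qquad(t\in\R).
\]
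Since $|\lambda|=|\kappa|=-|\nu|$, this says that $x-\lambda\prec x-\kappa$.

Finally, if $x$ is dominant then the second inequality of Lemma~\ref{lem:lipschitz} shows that $x-\lambda\dn\prec x-\lambda$, and we may replace $\lambda$ by $\lambda\dn$.
\end{proof}

\begin{rem}
Each $\lambda_e$ is the threshold in a monotone sequence of comparisons of two values of $h$. It can thus be found by bisection, independently of the other entries.
\end{rem}

\subsection{Rounding}\label{subsec:rounding}
We use the following results about a matroid on a finite set, with rank function $r$.

\begin{thm}[Edmonds \cite{Ed70}, \cite{Ed65}]\label{thm:edmonds}\leavevmode
\begin{enumerate}
\item A vector $f\ge0$ is a convex combination of indicator vectors of independent sets if and only if $f(S)\le r(S)$ for all $S$.
\item The ground set can be partitioned into $m$ independent sets if and only if $\#S\le m\,r(S)$ for all $S$.
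\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rounding}
Every $x\in C$ is a convex combination of admissible roundings of $x$. If $m$ is a positive integer and $mx\in\Z^E$, then $mx$ is a sum of $m$ admissible roundings of $x$.
\end{thm}

\begin{proof}
Put $a=\lfloor x\rfloor$ and $f=x-a$, and let $k=|f|=-|a|$. Since $h(x)=0$, Lemma~\ref{lem:lipschitz} gives
\[
h(a+\one_S)\le|(\one_S-f)_+|=\#S-f(S)
\]
for every $S\subset E$. In particular $h(a)=0$. The matroid of Proposition~\ref{prop:cube} is thus defined, has rank at most $k$, and satisfies $f(S)\le r(S)$ for all $S$.

By Theorem~\ref{thm:edmonds}(1), $f$ is a convex combination, with positive coefficients, of vectors $\one_S$ with $S$ independent. Each of these sets has at most $k$ elements, and $|f|=k$, so each has exactly $k$. Hence each $a+\one_S$ is admissible. It is a rounding of $x$ because $S$ lies in the support of $f$.

Now suppose that $mx$ is integral. Form a new matroid by replacing each $e\in E$ with $mf_e$ copies of the vector attached to it. A set of copies whose underlying set is $S$ has at most $mf(S)\le m\,r(S)$ elements. By Theorem~\ref{thm:edmonds}(2), the $mk$ copies can be partitioned into $m$ independent sets. Each of these has exactly $k$ elements, and contains at most one copy of any $e$. Thus $mf=\one_{S_1}+\dots+\one_{S_m}$, where the $a+\one_{S_j}$ are admissible roundings of $x$, and $mx$ is their sum.
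\end{proof}

\begin{rem}
The roundings cannot all be required to be dominant. Let $Q$ consist of two arrows from $v$ to $w$, with $n_v=2$ and $n_w=1$. The determinant of the two linear forms has weight $(1,1;-2)$, so $x=(\frac12,\frac12;-1)$ lies in $C$. The only roundings of $x$ with sum zero are $(1,0;-1)$ and $(0,1;-1)$, and both are needed.
\end{rem}

\subsection{Consequences}\label{subsec:consequences}

\begin{cor}\label{cor:distance}
Let $x\in C$ and put $f=x-\lfloor x\rfloor$. There is a dominant admissible rounding $\lambda$ of $x$ with
\[
\sum_{e\in E}(x_e-\lambda_e)^2\le\sum_{e\in E}f_e(1-f_e).
\]
\end{cor}

\begin{proof}
Let $\lambda$ be the dominant vector given by Theorem~\ref{thm:best} for $Q'=Q_0$. It is at least as close to $x$ as each of the roundings in Theorem~\ref{thm:rounding}, both in the supremum norm and in the Euclidean norm. The first comparison shows that $\lambda$ is a rounding. The second gives the inequality, whose right-hand side is the weighted mean of the squared distances from $x$ to those roundings.
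\end{proof}

\begin{cor}\label{cor:connected}
Any two dominant admissible vectors $\lambda$ and $\mu$ are joined by a sequence of dominant admissible vectors, all lying between $\min(\lambda,\mu)$ and $\max(\lambda,\mu)$, in which consecutive terms differ by a vector of the form $\one_e-\one_{e'}$.
\end{cor}

\begin{proof}
The segment from $\lambda$ to $\mu$ lies in $C$. For $x$ on this segment, let $\cR(x)$ be the set of its admissible roundings. It is nonempty by Theorem~\ref{thm:rounding}. By Proposition~\ref{prop:cube} it corresponds to the set of bases of a matroid on the support of $x-\lfloor x\rfloor$, so by basis exchange it is connected under steps $\one_e-\one_{e'}$. If $x'$ is close enough to $x$, then $\cR(x)\subset\cR(x')$. As the segment is connected, the union of the $\cR(x)$ is connected under such steps.

This gives a sequence of admissible vectors from $\lambda$ to $\mu$ within the stated bounds. Now sort each term. The bounds are dominant, so they are preserved. By Lemma~\ref{lem:lipschitz}, two consecutive sorted terms are either equal or differ by a single step.
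\end{proof}

\section{Horn's problem}\label{sec:horn}

It remains to specialise to the setting of the introduction.

\subsection{The star-shaped quiver}\label{subsec:star}
Let $Q$ have vertices $1,\dots,s$ and one arrow $i\to s$ for each $i<s$, and let $n_i=n$ for all $i$. Then $\R^E=(\R^n)^s$. By the Cauchy formula,
\[
\C[X]\cong\bigoplus L(\lambda^1)\boxtimes\dots\boxtimes L(\lambda^{s-1})\boxtimes\bigl(L(\lambda^1)\otimes\dots\otimes L(\lambda^{s-1})\bigr)^\vee,
\]
where $\lambda^1,\dots,\lambda^{s-1}$ run over the partitions with at most $n$ parts. The dominant admissible vectors are therefore the elements of $\Gamma$ whose first $s-1$ components are nonnegative.

Let $z$ be the vector with all entries $1$ in the first $s-1$ components and all entries $1-s$ in the last. Twisting by determinants shows that $\Gamma+z=\Gamma$. So if $\mu\in\Gamma$, then $\mu+Mz$ is admissible for all large integers $M$. Note also that translation by $z$ commutes with sorting and with rounding.

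\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For each integer $M\ge0$, apply Theorem~\ref{thm:best} with $Q'=Q_0$ to $x+Mz$, and write the resulting dominant vector as $\lambda_M+Mz$. Then $\lambda_M\in\Gamma$, and $x-\lambda_M\prec x-\mu$ whenever $\mu+Mz$ is admissible. Taking $\mu=0$ shows that the $\lambda_M$ are bounded. Some $\lambda$ thus equals $\lambda_M$ for infinitely many $M$, and it satisfies $x-\lambda\prec x-\mu$ for all $\mu\in\Gamma$. The assertion about norms follows, since $x-\lambda$ is a convex combination of permutations of $x-\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $x$ is dominant. The dominant spectra of $s$-tuples of Hermitian matrices with sum zero form the closure of $\bigcup_{m\ge1}\frac1m\Gamma$ (see \cite{Kly}, \cite{Ful}). Choose an integer $M$ such that the first $s-1$ components of $x+Mz$ are strictly positive. Then $x+Mz$ is a limit of positive multiples of dominant admissible vectors, and so lies in $C$ by Proposition~\ref{prop:admissible}. Apply Theorem~\ref{thm:rounding} to it, and subtract $Mz$.
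\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose an integer $M$ such that $\lambda+mMz$ is admissible. Then $\lambda/m+Mz$ lies in $C$. By Theorem~\ref{thm:rounding}, $\lambda+mMz$ is a sum of $m$ admissible roundings of $\lambda/m+Mz$. Subtracting $Mz$ from each of them gives the result.
\end{proof}

\end{document}
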